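\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\Em}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\halmos}{\hfill$\Box$\medskip}

\title[Nonconvex homogenization with L\'evy jumps]{Homogenization of nonconvex Hamilton--Jacobi equations with L\'evy jumps on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that nonlocal Hamilton--Jacobi equations on the line homogenize in every stationary ergodic medium, with no convexity and no mixing assumption. For Lipschitz coercive Hamiltonians, the result covers the generator of any L\'evy process with finite mean, as well as nondegenerate Isaacs operators with random jump kernels. For stable generators of index greater than one, the Hamiltonian may have arbitrary superlinear growth. All these statements follow from a single theorem on monotone semigroups. The jumps may have unbounded range, provided that their first moments are uniformly integrable. A game on the integers shows that bounded first moments do not suffice. The proof compares the growth rates of two obstacle problems, posed on opposite half-lines.
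\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hamilton--Jacobi equations in random media describe the large-scale behaviour of control problems, games and fronts. When the Hamiltonian is convex, homogenization holds in all stationary ergodic media and in all dimensions; see \cite{Sou,RT} for first order equations and \cite{LS,KRV} for viscous ones. Without convexity it can fail in dimension two \cite{Zil,FFZ}. On the line, the nonconvex first order problem was solved by Armstrong, Tran and Yu \cite{ATY} and Gao \cite{Gao}. After a number of partial results, the nondegenerate viscous problem was solved by Kosygina and Yilmaz \cite{KY}.

Less is known when the noise has jumps. Schwab \cite{Sch} treats uniformly elliptic integro-differential equations in a scaling whose limit is again nonlocal. In the hyperbolic scaling, Zhang \cite{Zh} and Jing and Zhang \cite{JZ} consider convex problems. The nonconvex model of Yilmaz and Zeitouni \cite{YZ} has nearest-neighbour steps. To our knowledge, nonconvex homogenization on the line has remained open even for
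\begin{equation}\label{model}
\partial_tu^\eps+\eps^{\alpha-1}(-\partial_x^2)^{\alpha/2}u^\eps+G(\partial_xu^\eps)+V(x/\eps,\omega)=0,\qquad 1<\alpha<2,
\end{equation}
with a general coercive $G$ and a general stationary ergodic $V$. The difficulty is structural. In \cite{KY} the derivative of a corrector solves a first order ordinary differential equation, whose stationary solutions are ordered and can be joined to each other. In the presence of jumps there is no such equation.

This paper has two goals. The first is to solve the problem for a general class of equations
\begin{equation}\label{eq}
\partial_tu+H(\partial_xu,x,\omega)=\I u,\qquad t>0,\ x\in\R,
\end{equation}
where $\I$ is a possibly nonlinear operator of L\'evy type with random coefficients. We show that $u^\eps(t,x)=\eps u(t/\eps,x/\eps)$ converges almost surely to the solution of a deterministic first order equation. The second goal is to find how long the jumps may be. We show that uniform integrability of their first moments is sufficient, and that it cannot be weakened to boundedness.

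Our argument uses only the comparison principle, an approximate domain of dependence, and a bound on the increments of the solution. Suppose that the solution with flat initial data has different lower and upper growth rates in time, and take $\lambda$ between them. The least nonnegative supersolution of speed $\lambda$ on a right half-line then grows with a positive slope $p(\lambda)$. The greatest nonpositive subsolution on a left half-line also has a positive slope $q(\lambda)$. We prove that $p=q$. These two functions are monotone in opposite directions, so they are constant. This is impossible, because the slope $p(\lambda)$ determines the speed $\lambda$.

The combination of obstacle problems with the subadditive ergodic theorem goes back to Caffarelli, Souganidis and Wang \cite{CSW} and was used for nonlocal equations in \cite{Sch}. Subadditivity of extremal solutions is the basis of the metric method \cite{AS,ATY}. The passage from linear to general initial data follows \cite{BS,DK}. The use of rare structures on widely separated scales in a counterexample is due to Ziliotto \cite{Zil}.

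Section \ref{main} contains the statements. In Section \ref{examples} we discuss particular cases and construct the counterexample. Section \ref{facts} deals with the half-line problems, and the proofs are completed in Sections \ref{proofs1} and \ref{proofs2}.

\section{Main results}\label{main}

\subsection{Basic notations}
Let $(\Omega,\mathcal F,\Pm)$ be a standard probability space with an ergodic measure-preserving group $(\tau_y)_{y\in\Z}$. A coefficient $f$ is called stationary if $f(x+y,\omega)=f(x,\tau_y\omega)$ for $y\in\Z$. Let $\X$ be $\R$ or $\Z$, let $\Lip$ be the set of Lipschitz functions on $\X$, and put $\ell_\theta(x)=\theta x$. All constants in our assumptions are independent of $\omega$.

We consider maps $S_t=S_t^\omega:\Lip\to\Lip$, $t\ge0$, with the following properties.
\begin{itemize}
\item[(S1)] $S_0u=u$, $S_{t+s}=S_tS_s$, and $S_t(u+k)=S_tu+k$ for constants $k$. If $u\le v$, then $S_tu\le S_tv$.
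\item[(S2)] $S_t^\omega u(x)$ is measurable in $\omega$, and $S_t^{\tau_y\omega}(u(\cdot+y))=(S_t^\omega u)(\cdot+y)$ for $y\in\Z$.
\item[(S3)] $|S_t0|\le C(1+t)$.
\item[(S4)] There are $c>0$ and a locally bounded function $\kappa\ge0$, with $\kappa(t)=o(t)$ as $t\to\infty$, such that for all $A\ge0$, $t\ge0$ and $x\in\X$,
\[
u\le v+A(|\cdot-x|-ct)_+\quad\Longrightarrow\quad S_tu(x)\le S_tv(x)+A\kappa(t).
\]
\end{itemize}
Comparing with constants, we obtain for every $A$-Lipschitz $u$ that
\begin{equation}\label{speed}
|S_tu-u|\le C'(1+A)(1+t).
\end{equation}
Put $u_\theta(t,x)=S_t\ell_\theta(x)$. We will use the following bound on increments:
\begin{equation}\label{G}
|u_\theta(t,x)-u_\theta(t,y)|\le B_\theta(1+|x-y|)\quad\text{for all }t\ge0,\ x,y\in\X,\ \omega\in\Omega.\tag{G$_\theta$}
\end{equation}
For a Lipschitz function $g$ on $\R$ define
\[
u^\eps(t,x)=\eps\,S_{t/\eps}\big(\eps^{-1}g(\eps\,\cdot)\big)(x/\eps),\qquad x\in\eps\X.
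\]
We say that the semigroup \emph{homogenizes} if there is a deterministic continuous function $\overline H$ with the following property. Almost surely, for every such $g$, the functions $u^\eps$ converge locally uniformly as $\eps\to0$ to the viscosity solution of
\begin{equation}\label{eff}
\partial_t\bar u+\overline H(\partial_x\bar u)=0,\qquad\bar u(0,\cdot)=g.
\end{equation}

\subsection{Monotone semigroups}

\begin{thm}\label{thm:main}
Assume {\rm(S1)--(S4)}.
\begin{itemize}
\item[(i)] If \eqref{G} holds for some $\theta$, then $u_\theta(t,0)/t$ converges almost surely, as $t\to\infty$, to a constant $-\overline H(\theta)$.
\item[(ii)] If \eqref{G} holds for every $\theta$, then $\overline H$ is $c$-Lipschitz and the semigroup homogenizes.
\end{itemize}
\end{thm}

\begin{rmk}
Media that are stationary and ergodic under a group $(\tau_y)_{y\in\R}$ are also covered. We apply part (i) to the ergodic components of $\tau_1$. By \eqref{G} the limit is invariant under all real shifts, so it is the same constant on almost all components.
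\end{rmk}

\subsection{Equations with jumps}
Let $\nu$ be a measure on $\R\setminus\{0\}$ with $\int\min(|z|,z^2)\,\nu(dz)<\infty$. For $\beta,\gamma$ in countable index sets put
\[
\Lc_{\beta\gamma}u(x)=\sigma_{\beta\gamma}(x)^2u''(x)+\int\big(u(x+j_{\beta\gamma}(x,z))-u(x)-j_{\beta\gamma}(x,z)u'(x)\big)\,\nu(dz),
\]
and let $\I u=\sup_\beta\inf_\gamma\Lc_{\beta\gamma}u$. The coefficients $\sigma$, $j$ and $H$ are measurable and stationary, and the dependence on $\omega$ is suppressed. We assume that, uniformly in $\beta$ and $\gamma$,
\begin{gather}
|\sigma(x)|\le C,\qquad|\sigma(x)-\sigma(y)|\le C|x-y|,\label{A1}\\
|j(x,z)|\le C|z|,\qquad|j(x,z)-j(y,z)|\le C|z||x-y|,\label{A2}\\
|H(0,x)|\le C,\qquad|H(p,x)-H(p,y)|\le C_H(1+|p|)|x-y|,\label{A3}\\
|H(p,x)-H(q,x)|\le c|p-q|.\label{A4}
\end{gather}
We use the classical theory of viscosity solutions under these conditions \cite{JK,BI}. Sub- and supersolutions of \eqref{eq} with at most linear growth satisfy the comparison principle. Every Lipschitz initial function $g$ gives a unique such solution $S_tg$, and this solution is Lipschitz in $x$, uniformly on bounded time intervals.

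We call $H$ \emph{coercive} if $H(p,x)\ge c_0|p|-C$ for some $c_0>0$.

\begin{thm}\label{thm:pde}
Assume \eqref{A1}--\eqref{A4}. Equation \eqref{eq} homogenizes whenever \eqref{G} holds for all $\theta$. This is the case if $H$ is coercive and one of the following conditions holds.
\begin{itemize}
\item[(a)] $\I=\Lc$ is the generator of a centred L\'evy process. That is, there is a single pair $(\beta,\gamma)$, $\sigma$ is constant and $j(x,z)=z$.
\item[(b)] For every $r>0$ there is $k_r>0$ such that, for all $\beta,\gamma,x,\omega$, the image of $\nu$ under $j_{\beta\gamma}(x,\cdot)$ dominates $k_r$ times Lebesgue measure on $[-r,r]$.
\end{itemize}
\end{thm}

In case (a) the growth restriction \eqref{A4} can be removed when there are enough small jumps.

\begin{cor}\label{cor:super}
Let $\I=\Lc$ be as in {\rm(a)}, and suppose that $\nu(dz)\ge\psi(z)\,dz$ for some nonnegative $\psi\in C_c^1(\R)$ with $\int\psi>C_H$. Let $H$ be coercive, satisfy \eqref{A3}, and be locally Lipschitz in $p$, uniformly in $x$ and $\omega$. Then there is a deterministic locally Lipschitz $\overline H$ such that, almost surely, the following holds for every $g\in C^2(\R)$ with bounded $g'$ and $g''$. The rescaled equation has a unique Lipschitz solution $u^\eps$ with initial value $g$, and $u^\eps$ converges locally uniformly to the Lipschitz solution of \eqref{eff}.
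\end{cor}

\subsection{Lattice equations and the length of the jumps}
On $\X=\Z$ consider the Isaacs equation of a zero-sum game,
\begin{equation}\label{lattice}
\partial_tu(x)=\sup_\beta\inf_\gamma\Big\{f_{\beta\gamma}(x)+\sum_{z\ne0}\mu_{\beta\gamma}(x,z)\big(u(x+z)-u(x)\big)\Big\}.
\end{equation}
The rewards $f$ and the rates $\mu\ge0$ are stationary, and we assume that
\begin{equation}\label{L1}
|f_{\beta\gamma}(x)|\le C,\qquad\sum_z|z|\,\mu_{\beta\gamma}(x,z)\le c.
\end{equation}
The right-hand side of \eqref{lattice} is then a Lipschitz vector field on $\Lip$, so the equation is well posed. We call it \emph{coercive} if there are controls $\beta_\pm$ with $\mu_{\beta_\pm\gamma}(x,\cdot)=c_0\delta_{\pm1}$ for all $\gamma$ and $x$, where $c_0>0$.

\begin{thm}\label{thm:lattice}
{\rm(i)} A coercive equation \eqref{lattice} satisfying \eqref{L1} homogenizes if
\begin{equation}\label{UI}
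\lim_{R\to\infty}\ \sup_{\beta,\gamma,x,\omega}\ \sum_{|z|\ge R}|z|\,\mu_{\beta\gamma}(x,z)=0.
\end{equation}
{\rm(ii)} There is a coercive equation \eqref{lattice} satisfying \eqref{L1} for which $u_0(t,0)/t$ has no limit in probability.
\end{thm}

\begin{rmk}
We do not treat time-dependent media. For superlinear Hamiltonians outside the class of Corollary \ref{cor:super}, a gradient bound has to be supplied separately; see Section \ref{local}.
\end{rmk}

\section{Examples}\label{examples}

\subsection{Stable processes}
Let $\nu(dz)=(c_+\mathbf 1_{z>0}+c_-\mathbf 1_{z<0})|z|^{-1-\alpha}dz$, where $1<\alpha<2$, $c_\pm\ge0$ and $c_++c_->0$. This measure dominates smooth compactly supported densities of arbitrarily large mass, so Corollary \ref{cor:super} applies for every $C_H$. In particular, \eqref{model} homogenizes for every locally Lipschitz $G$ with $G(p)\ge c_0|p|-C$ and every bounded, Lipschitz, stationary ergodic $V$. The same is true for all skewed stable generators of index $\alpha$, including the one-sided ones.

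\subsection{Random jump kernels}
Take $\nu(dz)=|z|^{-1-\alpha}dz$ and $j_{\beta\gamma}(x,z)=a^\pm_{\beta\gamma}(x,\omega)z$ for $\pm z>0$. If the functions $a^\pm_{\beta\gamma}$ are stationary, uniformly Lipschitz and lie between two positive constants, then condition (b) holds. Here neither $H$ nor $\I$ has to be convex.

\subsection{Equations with a known gradient bound}\label{local}
Suppose that $H$ is only locally Lipschitz in $p$, but that $u_\theta$ is Lipschitz in $x$ uniformly in time, as is assumed in \cite{KY}. We may then modify $H$ for large $|p|$ without changing $u_\theta$, and Theorem \ref{thm:main}(i) applies. For $\nu=0$ this gives another proof of the existence of the effective Hamiltonian for local equations satisfying \eqref{A1} and \eqref{A3}. The diffusion coefficient is allowed to vanish.

\subsection{A game without a limit value: proof of Theorem \ref{thm:lattice}(ii)}
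Let $\Omega$ be the group of $2$-adic integers with Haar measure, and let $\tau_y\omega=\omega+y$. This action is ergodic. For $k\ge1$ put
\[
D_k=8^{k^2},\qquad E_k=\{x\in\Z:\ x+\omega\equiv D_k/2\ \bmod D_k\}.
\]
The sets $E_k$ are disjoint. Consider
\begin{equation}\label{game}
\partial_tu(x)=\max\big\{0,\ u(x+1)-u(x)-1,\ u(x-1)-u(x)-1,\ Ju(x)\big\},
\end{equation}
where
\[
Ju(x)=1+\frac8{D_k}\min_\pm\big(u(x\pm D_k/2)-u(x)\big)\quad\text{for }x\in E_k,
\]
and $Ju(x)=0$ outside $\bigcup_kE_k$. This is a coercive equation of the form \eqref{lattice}, and \eqref{L1} holds with $c=4$. Let $u$ be the solution with zero initial data. Clearly $0\le u(t,x)\le t$.

We will compare $u$ with sub- and supersolutions outside a set on which the required inequality is already known. This is justified by Gronwall's inequality, because the total jump rates are at most $1$ and the differences involved are bounded above.

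\emph{Slow growth.} Fix $n$, and put $t_n=8^nD_n$ and $Z_n=\{x:\ x+\omega\equiv0\bmod D_{n+1}/2\}$. Then $Z_n$ contains $E_k$ for every $k>n$. Define
\[
w_k=\big(D_k/8-\dist(\cdot,E_k)\big)_+,\qquad w_*=\big(t_n-\dist(\cdot,Z_n)\big)_+,
\]
and $W_k=\max(w_{k+1},\dots,w_n,w_*)$ for $0\le k\le n$. By a $k$-cell we mean an interval between consecutive solutions of $x+\omega\equiv0\bmod D_k$. The midpoints of the $k$-cells form the set $E_k$.

We claim that on each $k$-cell, $1\le k\le n$, the function $W_k$ either vanishes or is affine with slope $\pm1$. This is clear for $k=n$. Suppose it holds for some $k\ge2$. If $W_k$ vanishes on a $k$-cell, then $W_{k-1}=w_k$ there, and the break points of $w_k$ are end points of $(k-1)$-cells. Otherwise $W_k\ge3D_k/8>w_k$ on the support of $w_k$ in this cell, so $W_{k-1}=W_k$ there. The claim follows by downward induction.

Let $w=W_0$ and $x\in E_k$ with $k\le n$. The functions $w_1,\dots,w_k$ vanish at $x\pm D_k/2$, so $w=W_k$ at these two points. In both cases of the claim,
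\[
\min_\pm w(x\pm D_k/2)\le w(x)-D_k/8,
\]
and hence $Jw(x)\le0$. Since $w$ is $1$-Lipschitz, it is a stationary supersolution of \eqref{game} outside $Z_n$. On $Z_n$ we have $u(t,\cdot)\le t_n=w$ for $t\le t_n$. Thus $u(t_n,0)\le w(0)$. With probability tending to one, $\dist(0,Z_n)\ge t_n$, and then $w(0)\le D_n/8$. Therefore $u(t_n,0)/t_n\to0$ in probability.

\emph{Fast growth.} Put $s_n=D_n/16$ and let $y\in E_n$. For $t\le s_n$ we have $\partial_tu(t,y)\ge1-8t/D_n\ge1/2$. The function $t/2-\frac32|x-y|$ is a subsolution of \eqref{game} at every $x\ne y$. Hence
\[
u(s_n,0)\ge s_n/2-\tfrac32\dist(0,E_n).
\]
The probability that $\dist(0,E_n)\le s_n/6$ tends to $1/48$, and on this event $u(s_n,0)/s_n\ge1/4$. So $u(t,0)/t$ has no limit in probability.
\halmos

\section{Some preliminary facts}\label{facts}

We need Kingman's theorem \cite{Kin} in the following form. Let $f(a,b)$, for integers $a<b$, be a stationary subadditive family with $0\le f(a,b)\le C(b-a)$. Then $f(0,n)/n$ and $f(-n,0)/n$ converge, almost surely and in $L^1$, to the same constant.

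Throughout this section $K,C>0$ and $R\in\mathbb N$ are fixed, and $\Lip_K$ is the set of $K$-Lipschitz functions on $\Z$. By a \emph{scheme} we mean a random map $T:\Lip_K\to\Lip_K$, measurable and stationary as in (S2), such that
\begin{itemize}
\item[(T1)] $T(u+k)=Tu+k$ for constants $k$, and $Tu(x)\le Tv(x)$ whenever $u\le v$ on $[x-R,x+R]$;
\item[(T2)] $|T0|\le C$.
\end{itemize}
By (T1), $T$ is continuous under pointwise convergence. Put
\[
\lambda^-=\liminf_{n\to\infty}\frac{T^n0(0)}n,\qquad\lambda^+=\limsup_{n\to\infty}\frac{T^n0(0)}n.
\]
These numbers lie in $[-C,C]$. They are shift invariant because $T^n0\in\Lip_K$, so they are almost surely constant.

\begin{prop}\label{prop:scheme}
Let $T$ be a scheme such that $T\ell_{K_0}\le\ell_{K_0}-C$ for some $K_0\in(0,K)$. Then $\lambda^-=\lambda^+$.
\end{prop}

The four lemmas below hold for an arbitrary scheme.

\subsection{The obstacle problem on a half-line}
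Fix $\lambda\in[-C,C]$ and $a\in\Z$. The map
\[
w\longmapsto\min\big\{K(\cdot-a)_+,\ \max\{0,\ Tw-\lambda\}\big\}
\]
preserves $\Lip_K$ and the order. Its iterates $w_0=0,w_1,w_2,\dots$ increase to a function $m_a=m(a,\cdot)\in\Lip_K$, which satisfies
\begin{equation}\label{fix}
m_a(x)=\min\big\{K(x-a)_+,\ \max\{0,\ Tm_a(x)-\lambda\}\big\}.
\end{equation}
The family $m(a,x)$ is stationary and nonincreasing in $\lambda$.

\begin{lem}\label{lem:sub}
{\rm(i)} Let $b\ge a$ and $v\in\Lip_K$. Suppose that $v\ge m_a$ on $[b-R,b]$, and that for every $x>b$,
\[
v(x)\ge0\quad\text{and}\quad v(x)\ge\min\{m_a(x),\,Tv(x)-\lambda\}.
\]
Then $m_a\le v$ on $[b-R,\infty)$.

{\rm(ii)} For $a\le b\le x$,
\begin{equation}\label{subadd}
m(a,x)\le m(a,b)+m(b,x)+KR.
\end{equation}
Consequently $m(0,n)/n$ and $m(-n,0)/n$ converge, almost surely and in $L^1$, to a constant $p(T,\lambda)\in[0,K]$, which is nonincreasing in $\lambda$.
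\end{lem}

\begin{proof}
(i) We have $w_0\le v$ on $[b-R,\infty)$. Suppose that $w_n\le v$ there, and let $x>b$. By (T1), $w_{n+1}(x)\le\max\{0,Tv(x)-\lambda\}$, and also $w_{n+1}(x)\le m_a(x)$. One of these two bounds is at most $v(x)$. On $[b-R,b]$ we have $w_{n+1}\le m_a\le v$. The claim follows by induction.

(ii) We apply (i) to $v=m_b+m(a,b)+KR$. The inequality on $[b-R,b]$ holds because $m_a\in\Lip_K$. Let $x>b$. If $m_b(x)=K(x-b)$, then $v(x)\ge m_a(x)$ for the same reason. Otherwise \eqref{fix} gives $m_b(x)\ge Tm_b(x)-\lambda$, so $v(x)\ge Tv(x)-\lambda$. This proves \eqref{subadd}, and Kingman's theorem applies to $m+KR$.
\end{proof}

\begin{lem}\label{lem:pos}
If $\lambda<\lambda^+$, then $p(T,\lambda)>0$.
\end{lem}

\begin{proof}
Fix $n$ and put $a=-\lceil(R+2C/K)n\rceil$. We show by induction on $k\le n$ that
\[
T^k0(x)-k\lambda\le m_a(x)\qquad\text{for }|x|\le(n-k)R.
\]
The case $k=0$ is trivial. Suppose it holds for $k<n$, and let $|x|\le(n-k-1)R$. By (T1), the number $T^{k+1}0(x)-(k+1)\lambda$ is at most $Tm_a(x)-\lambda$. It is also at most $2Cn\le K(x-a)$. By \eqref{fix} it is at most $m_a(x)$.

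Taking $k=n$, dividing by $n$ and letting $n\to\infty$, we get
\[
\lambda^+\le\lambda+(R+2C/K)\,p(T,\lambda).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:speed}
If $p=p(T,\lambda)\in(0,K)$, then $T^n\ell_p(0)/n\to\lambda$ in probability.
\end{lem}

\begin{proof}
Almost surely $m_0(x)=px+o(x)$ as $x\to\infty$. For large $x$ we thus have $0<m_0(x)<Kx$, and \eqref{fix} gives $Tm_0(x)=m_0(x)+\lambda$. By (T1), for large $n$,
\[
T^nm_0(2Rn)=m_0(2Rn)+n\lambda.
\]
On $[Rn,3Rn]$ the functions $m_0$ and $\ell_p$ differ by $o(n)$. Using (T1) again, we get $T^n\ell_p(2Rn)-2Rnp=n\lambda+o(n)$ almost surely. By stationarity, the left-hand side has the same law as $T^n\ell_p(0)$.
\end{proof}

\subsection{The dual scheme}
Let $\iota u(x)=-u(-x)$ and $\widehat T=\iota T\iota$. Then $\widehat T$ is a scheme for the group $(\tau_{-y})$, its dual is $T$, and its upper growth rate is $-\lambda^-$. The involution $\iota$ preserves slopes. It exchanges supersolutions on right half-lines with subsolutions on left half-lines. The next lemma is the key step.

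\begin{lem}\label{lem:dual}
If $p(T,\lambda)\in(0,K)$, then $p(\widehat T,-\lambda)\le p(T,\lambda)$.
\end{lem}

\begin{proof}
Write $p=p(T,\lambda)$, and let $A_n$ be the event that $m(-n,x)\le m(-n,0)$ for all $x\le0$. By stationarity, $\sum_{n=1}^N\Pm(A_n)$ is the expected number of points of $\{1,\dots,N\}$ at which $m_0$ equals its running maximum. The running maximum increases only at such points, and by at most $K$ at each of them. Hence
\[
\sum_{n=1}^N\Pm(A_n)\ge\frac{\Em\,m(0,N)}K=\frac{pN}K+o(N).
\]
By Fatou's lemma, with positive probability $A_n$ occurs for infinitely many $n$. Fix such an $\omega$ for which the limits in Lemma \ref{lem:sub}(ii) exist, both for $(T,\lambda)$ and for $(\widehat T,-\lambda)$.

Along a subsequence of those $n$, the functions $m(-n,\cdot)-m(-n,0)$ converge pointwise to some $\varphi\in\Lip_K$. For each fixed $x$ we have $m(-n,x)=pn+o(n)$, which eventually lies strictly between $0$ and $K(x+n)$. So \eqref{fix} gives
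\[
T\varphi=\varphi+\lambda\quad\text{on }\Z.
\]
The definition of $A_n$ and \eqref{subadd} show that $\varphi(0)=0$ and
\[
-m(x,0)-KR\le\varphi(x)\le0\qquad\text{for }x\le0.
\]
Put $v=\iota\varphi+KR$. Then $\widehat Tv=v-\lambda$, and $v\ge0$ on $[-R,\infty)$. Let $\widehat m$ be the family \eqref{fix} associated with $(\widehat T,-\lambda)$. Lemma \ref{lem:sub}(i), with $a=b=0$, yields
\[
\widehat m(0,x)\le v(x)\le m(-x,0)+2KR\qquad\text{for }x\ge0.
\]
Divide by $x$ and let $x\to\infty$. Both limits are deterministic, so the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:scheme}}
Suppose that $\lambda^-<\lambda^+$. For $\lambda\in(\lambda^-,\lambda^+)$ put
\[
p(\lambda)=p(T,\lambda),\qquad q(\lambda)=p(\widehat T,-\lambda).
\]
Both are positive by Lemma \ref{lem:pos}. The function $v(x)=K_0(x+R)$ satisfies $Tv\le v-C\le v+\lambda$. Lemma \ref{lem:sub}(i), with $a=b=0$, therefore gives $p(\lambda)\le K_0<K$.

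Lemma \ref{lem:dual} now shows that $q(\lambda)\le p(\lambda)$. In particular $q(\lambda)\in(0,K)$, so the same lemma applies to $\widehat T$ and gives $p(\lambda)\le q(\lambda)$. Thus $p=q$ on $(\lambda^-,\lambda^+)$. Since $p$ is nonincreasing and $q$ is nondecreasing, both are equal to a constant $p_*\in(0,K)$. By Lemma \ref{lem:speed}, the sequence $T^n\ell_{p_*}(0)/n$ converges in probability to every $\lambda\in(\lambda^-,\lambda^+)$. This is a contradiction.
\halmos

\section{Proofs of homogenization for semigroups}\label{proofs1}

\subsection{Proof of Theorem \ref{thm:main}: part (i)}
The maps $u\mapsto S_t(u+\ell_\theta)-\ell_\theta$ again satisfy (S1)--(S4), by \eqref{speed}. So we may assume that $\theta=0$. Write $u(t,x)=S_t0(x)$, and let $B>0$ be the constant in \eqref{G}. We approximate $S_L$, for a large integer $L$, by a scheme with
\[
K=4B,\qquad K_0=3B.
\]

Put $R_1=\lceil cL\rceil$. For $w\in\Lip_K$, let $\bar w$ be its piecewise linear extension to $\X$. For $x\in\Z$, let $w^x$ be the continuous function that equals $\bar w$ on $[x-R_1,x+R_1]$ and is constant on each side of this interval. Define $T'w(x)=S_L(w^x)(x)$. The map $T'$ is stationary and satisfies (T1) with range $R_1$. By (S4),
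\begin{equation}\label{trunc}
|T'w(x)-S_L\bar w(x)|\le K\kappa(L).
\end{equation}
By (S1) and (S3), $|T'w-w|\le C_1$, where $C_1=KR_1+C(1+L)$.

The map $T'$ need not preserve $\Lip_K$. To correct this, choose an integer $N\ge2C_1/B$ and put
\begin{equation}\label{scheme}
Tw(x)=\min\Big\{\inf_{y\in\Z}\big(T'w(y)+K|x-y|\big),\ \ \min_\pm w(x\pm N)+2BN+C_1\Big\}.
\end{equation}
Then $Tw\in\Lip_K$ and $|T0|\le C_1$. If $\pm(y-x)\ge N$, then
\[
T'w(y)+K|x-y|\ge w(x\pm N)+KN-C_1\ge w(x\pm N)+2BN+C_1.
\]
So the infimum in \eqref{scheme} may be restricted to $|y-x|<N$, and (T1) holds with $R=N+R_1$. Finally,
\[
T\ell_{K_0}\le\ell_{K_0}-BN+C_1\le\ell_{K_0}-C_1.
\]
By Proposition \ref{prop:scheme}, $T^n0(0)/n$ converges almost surely to a constant.

Let $v_n$ be the restriction of $u(nL,\cdot)$ to $\Z$. By \eqref{G}, $v_n$ is $2B$-Lipschitz and $|\bar v_n-u(nL,\cdot)|\le2B$. Together with \eqref{trunc}, this gives
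\[
|T'v_n-v_{n+1}|\le e_L,\qquad e_L=2B+K\kappa(L).
\]
Since $v_{n+1}\in\Lip_K$, the infimum in \eqref{scheme} with $w=v_n$ is also within $e_L$ of $v_{n+1}(x)$. The other term is at least $v_n(x)+C_1\ge T'v_n(x)$, so it does not affect the minimum. Hence $|Tv_n-v_{n+1}|\le e_L$. By (T1) and induction, $|T^n0-v_n|\le ne_L$.

By (S1) and (S3), $|u(t+s,\cdot)-u(t,\cdot)|\le C(1+s)$. We conclude that, almost surely, the upper and lower limits of $u(t,0)/t$ are within $e_L/L$ of the same deterministic number. Since $e_L/L\to0$ as $L\to\infty$, the proof is complete.
\halmos

\subsection{Proof of Theorem \ref{thm:main}: part (ii)}
Put $v_\theta(t,x)=u_\theta(t,x)-\theta x$. By (S4),
\begin{equation}\label{theta}
|v_\theta(t,x)-v_{\theta'}(t,x)|\le|\theta-\theta'|\,(ct+\kappa(t)),
\end{equation}
so $\overline H$ is $c$-Lipschitz.

We first treat linear data. Fix $\theta$ and $\eta\in(0,1/4)$. By Egorov's theorem there are $t_\eta$ and an event $\Omega_\eta$ of probability at least $1-\eta$ on which
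\[
|v_\theta(t,0)+t\overline H(\theta)|\le\eta t\qquad\text{for all }t\ge t_\eta.
\]
By the ergodic theorem, almost surely and for large $n$, every $x\in[-n,n]$ is within $3\eta n$ of an integer $y$ with $\tau_y\omega\in\Omega_\eta$. For such $x$ and $t\ge t_\eta$, (S2) and \eqref{G} give
\[
|v_\theta(t,x)+t\overline H(\theta)|\le\eta t+(B_\theta+|\theta|)(1+3\eta n).
\]
For $t\le t_\eta$ we use \eqref{speed}. Letting $\eta\to0$ along a sequence, we obtain almost surely
\begin{equation}\label{linear}
\eps\,u_\theta(t/\eps,x/\eps)\longrightarrow\theta x-t\overline H(\theta)\quad\text{locally uniformly.}
\end{equation}
By \eqref{theta}, on one event of full probability this holds for all $\theta$ simultaneously. Fix $\omega$ in this event.

Now let $g$ be Lipschitz. By \eqref{speed}, $|u^\eps(t,x)-g(x)|\le C''(t+\eps)$. So the upper and lower half-relaxed limits $u^*$ and $u_*$ of $u^\eps$ are finite and equal $g$ at $t=0$. Let $\phi$ be smooth, and suppose that $u^*-\phi$ has a local maximum, equal to $0$, at $(t_0,x_0)$ with $t_0>0$. Put $p=\partial_x\phi(t_0,x_0)$. Along a sequence $\eps\to0$, choose $(t_\eps,x_\eps)\to(t_0,x_0)$ such that $u^\eps(t_\eps,x_\eps)\to u^*(t_0,x_0)$.

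There is a constant $A$ such that, for each small $h>0$ and all $x$,
\[
u^\eps(t_\eps-h,x)\le\phi(t_0-h,x_0)+p(x-x_\eps)+Ah^2+A(|x-x_\eps|-ch)_++o(1),
\]
where $o(1)\to0$ as $\eps\to0$, uniformly in $x$. Near $x_0$ this follows from Taylor's formula, and away from $x_0$ from the linear growth of $u^\eps$. We apply (S4) over the time $h/\eps$ and use \eqref{linear}. Since $\eps\kappa(h/\eps)\to0$, we get
\[
\phi(t_0,x_0)\le\phi(t_0-h,x_0)-h\overline H(p)+Ah^2.
\]
Letting $h\to0$ gives $\partial_t\phi(t_0,x_0)+\overline H(p)\le0$. Thus $u^*$ is a subsolution of \eqref{eff}, and in the same way $u_*$ is a supersolution. The comparison principle for \eqref{eff} yields $u^*=u_*=\bar u$.
\halmos

\section{Proofs of the results on equations with jumps}\label{proofs2}

By \eqref{A1} and \eqref{A2}, if $|\phi'|\le A$ and $|\phi''|\le A/r$, then
\begin{equation}\label{delta}
\begin{gathered}
|\Lc_{\beta\gamma}\phi|\le A\delta(r),\qquad\text{where}\\
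\delta(r)=C'\Big(\frac1r+\int\min\Big(|z|,\frac{z^2}r\Big)\nu(dz)\Big)\longrightarrow0\quad\text{as }r\to\infty.
\end{gathered}
\end{equation}

\subsection{Proof of Theorem \ref{thm:pde}: the conditions (S1)--(S4)}
Properties (S1)--(S3) follow from uniqueness, stability and comparison. For (S4), fix $t$ and $x$, let $\chi(s)=(s+\sqrt{s^2+r^2})/2$, and put
\[
\Psi(s,y)=A\chi\big(y-x-c(t-s)\big)+A\chi\big(x-y-c(t-s)\big)+A\delta(r)s.
\]
We have $|\partial_y\Psi|\le A$, $|\partial_y^2\Psi|\le A/r$ and $\partial_s\Psi\ge c|\partial_y\Psi|+A\delta(r)$. By \eqref{A4} and \eqref{delta}, $S_sv+\Psi(s,\cdot)$ is a supersolution of \eqref{eq}. Moreover,
\[
\Psi(0,y)\ge A(|y-x|-ct)_+,\qquad\Psi(t,x)=A(r+\delta(r)t).
\]
So (S4) holds with $\kappa(t)=\inf_{r>0}(r+\delta(r)t)$, which is $o(t)$. The first assertion now follows from Theorem \ref{thm:main}.

It remains to prove \eqref{G} for coercive $H$. Since $\I\ell_\theta=0$, comparison gives $|\partial_tu_\theta|\le\sup_{x,\omega}|H(\theta,x)|$. Fix $t>0$ and put $v=u_\theta(t,\cdot)$. This function is Lipschitz, with a constant $\Lambda$ that may depend on $t$. In the viscosity sense it satisfies
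\begin{equation}\label{stat}
c_0|v'|-C_2\le\I v\le c|v'|+C_2,
\end{equation}
where $C_2>0$ does not depend on $t$ or $\omega$. We bound the increments of $v$ independently of $\Lambda$.

\subsection{Proof of Theorem \ref{thm:pde}: case (a)}
The inequality $c_0|v'|-\Lc v\le C_2$ is convex and translation invariant, so it is preserved by mollification. We may therefore assume that $v$ is smooth, with bounded first and second derivatives. Put
\[
\chi_y(x)=e^{-|x-y|/r},\qquad\Theta=\sup_y\int\chi_y|v'|\,dx<\infty.
\]
Integration by parts and Fubini's theorem give
\[
\int\chi_y\Lc v\,dx=-\sigma^2\int\chi_y'v'\,dx+\int\!\!\int_0^z\!\!\int\big(\chi_{y+s}(x)-\chi_y(x)\big)v'(x)\,dx\,ds\,\nu(dz).
\]
Since $|\chi_{y+s}-\chi_y|\le\min(1,|s|/r)(\chi_{y+s}+\chi_y)$, the right-hand side is at most
\[
\Theta\Big(\frac{\sigma^2}r+2\int\min\Big(|z|,\frac{z^2}r\Big)\nu(dz)\Big).
\]
Choose $r$ so that the expression in brackets is at most $c_0/2$. Then $c_0\Theta\le2rC_2+c_0\Theta/2$. Hence $\Theta\le4rC_2/c_0$, which implies \eqref{G}.
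\halmos

\subsection{Proof of Theorem \ref{thm:pde}: case (b)}
Choose $r\ge1$ with $\delta(r)\le c_0/2$, and put $V(y)=\max_{|x-y|\le r}v(x)$. Below, $C_3,C_4,\dots$ denote constants independent of $t$, $\omega$ and $\Lambda$.

We first bound the increments of $V$. Fix $y$, put $C_3=10C_2/c_0$, and let
\[
\phi(x)=C_3\sqrt{r^2+(x-y)^2}+(\Lambda+1)\Big(\sqrt{s^2+(x-y)^2}-s\Big).
\]
The function $v-\phi$ attains its global maximum. For $|x-y|\ge r$ and large $s$, \eqref{delta} gives
\[
c_0|\phi'|-\I\phi\ge C_3\Big(\frac{c_0}{\sqrt2}-\frac{c_0}2\Big)-(\Lambda+1)\delta(s)>C_2.
\]
By \eqref{stat}, the maximum is therefore attained in $[y-r,y+r]$, and so $v\le V(y)+\phi$. Letting $s\to\infty$, we obtain
\[
|V(y)-V(y')|\le C_3(2r+|y-y'|).
\]
Mollifying $V$ on the unit scale and adding a constant, we find a function $U$ with
\[
V\le U\le V+C_4,\qquad|U'|+|U''|\le C_4.
\]
The function $d=U-v$ is nonnegative and bounded. After enlarging $C_4$, every interval of length $2r$ contains a point where $d\le C_4$. It suffices to bound $D=\sup d$ independently of $\Lambda$.

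We use a standard touching argument for nonlocal operators (cf.\ \cite{Sil}). Suppose that a smooth $\phi$ with $|\phi'|+|\phi''|\le M$ touches $v$ globally, from above or from below, at a point $x$. Then
\begin{equation}\label{touch}
\int_{x-4r}^{x+4r}|v-\phi|\,dy\le C_5(1+M).
\end{equation}
Indeed, let $\zeta$ be smooth and supported in $[x-4r,x+4r]\setminus\{x\}$, with $0\le\zeta\le|v-\phi|$. If $\phi$ touches from below, then so does $\phi+\zeta$. By (b) and \eqref{delta},
\[
\I(\phi+\zeta)(x)\ge-M\delta(1)+k_{4r}\int\zeta,
\]
and the second inequality in \eqref{stat} bounds $\int\zeta$. If $\phi$ touches from above, we use $\phi-\zeta$ and the first inequality in \eqref{stat}. Taking the supremum over $\zeta$ proves \eqref{touch}.

Let $\eta\in(0,1)$ and choose $\bar x$ with $d(\bar x)\ge D-\eta$. Let $x_1$ be a maximum point of $d(x)-\eta\sqrt{1+(x-\bar x)^2}$. Then $d(x_1)\ge D-\eta$. Up to an additive constant, $U(x)-\eta\sqrt{1+(x-\bar x)^2}$ touches $v$ from below at $x_1$. So \eqref{touch} gives
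\begin{equation}\label{high}
\int_{x_1-4r}^{x_1+4r}(D-d)\,dy\le C_6.
\end{equation}

Next choose $x_0\in[x_1-r,x_1+r]$ with $d(x_0)\le C_4$. Let $\xi$ be a fixed smooth function with $0\le\xi\le C_4+1$, $\xi(0)=0$, and $\xi=C_4+1$ outside $(-r,r)$. The function $d+\xi(\cdot-x_0)$ attains its global minimum, which is at most $C_4$, at a point $x_2$ with $|x_2-x_0|\le r$. Up to an additive constant, $U+\xi(\cdot-x_0)$ touches $v$ from above at $x_2$. Since $|x_2-x_1|\le2r$, \eqref{touch} gives
\begin{equation}\label{low}
\int_{x_1-2r}^{x_1+2r}d\,dy\le C_7.
\end{equation}
Adding \eqref{high} and \eqref{low}, we get $4rD\le C_6+C_7$. This proves \eqref{G}.
\halmos

\subsection{Proof of Corollary \ref{cor:super}}
Let $\pi_N$ be the projection of $\R$ onto $[-N,N]$, and put
\[
H_N(p,x)=H(\pi_Np,x)+c_0(|p|-N)_+.
\]
This Hamiltonian satisfies \eqref{A4}. It also satisfies \eqref{A3} and the coercivity bound, with constants independent of $N$. By Theorem \ref{thm:pde}(a), the corresponding equation homogenizes, with an effective Hamiltonian $\overline H_N$.

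Let $u$ be its solution with initial value $\eps^{-1}g(\eps\,\cdot)$, where $\eps\le1$ and $N\ge\sup|g'|$. By comparison, $|\partial_tu|$ is bounded independently of $N$, $\eps$ and $\omega$. The proof of case (a) then gives
\[
|u(t,x)-u(t,y)|\le B(1+|x-y|),
\]
with $B$ independent of the same parameters.

Put $\mu=\int\psi$ and $f(t,x)=\int\psi(z)u(t,x+z)\,dz$. Then
\[
|\partial_xf|=\Big|\int\psi'(z)\big(u(t,x+z)-u(t,x)\big)\,dz\Big|\le C_\psi B.
\]
The equation can be written as
\[
\partial_tu+\mu u+H_N(\partial_xu,x)=\Lc_1u+f,
\]
where $\Lc_1$ is a L\'evy generator with L\'evy measure $\nu(dz)-\psi(z)\,dz$. Let $\Lambda(t)$ be the Lipschitz constant of $u(t,\cdot)$. Comparing $u$ with its spatial translates and using \eqref{A3}, we obtain
\[
\Lambda(t)\le e^{-\mu t}\Lambda(0)+\int_0^te^{-\mu(t-s)}\big(C_H(1+\Lambda(s))+C_\psi B\big)\,ds.
\]
Since $\mu>C_H$, Gronwall's inequality gives
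\[
\Lambda(t)\le\max\Big\{\sup|g'|,\ \frac{C_H+C_\psi B}{\mu-C_H}\Big\}.
\]
For large $N$, the function $u$ therefore solves the original equation. Any other Lipschitz solution also solves the truncated equation for large $N$, so it coincides with $u$.

Taking $g=\ell_\theta$, we see that on each compact set the functions $\overline H_N$ coincide for all large $N$. Let $\overline H$ be their limit. For general $g$, the limit of $u^\eps$ obeys the gradient bound above, so it solves \eqref{eff} with this $\overline H$.
\halmos

\subsection{Proof of Theorem \ref{thm:lattice}(i)}
The Euler steps for \eqref{lattice} are order preserving when the step size is small. Hence the comparison principle holds, and so do (S1)--(S3). If $|\phi'|\le A$ and $|\phi''|\le A/r$, then
\[
\sum_z\mu_{\beta\gamma}(x,z)\big(\phi(x+z)-\phi(x)\big)\le c|\phi'(x)|+A\delta(r),
\]
where now
\[
\delta(r)=2\sup_{\beta,\gamma,x,\omega}\sum_z\min\Big(|z|,\frac{z^2}r\Big)\mu_{\beta\gamma}(x,z).
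\]
By \eqref{L1} and \eqref{UI}, $\delta(r)\to0$ as $r\to\infty$. So the barrier $\Psi$ used above gives (S4).

Finally, $|\partial_tu_\theta|\le C+c|\theta|$ by comparison. Using the controls $\beta_\pm$, we get
\[
c_0\big(u_\theta(t,x\pm1)-u_\theta(t,x)\big)\le2C+c|\theta|.
\]
Thus \eqref{G} holds for every $\theta$, and Theorem \ref{thm:main} applies.
\halmos

\end{document}
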